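\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{{\rm tr}\,}
\begin{document}

\centerline{\bf Fermion Ground States of Calogero-Marchioro Models}
\centerline{\bf for Any Number of Particles}
\vskip .5 true cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract}

I find the exact $N$-fermion ground state, for every $N$, of the planar Calogero-Marchioro model with equal two-body and three-body couplings in a rotating oscillator well. For $D\geq3$, with an added angular momentum interaction and rapid rotation, I find the exact $N$-fermion and $N$-boson ground states at the same couplings, again for every $N$. For the model without rotation, I determine the first two terms of the large-$N$ ground state energy in a two-parameter region of couplings (for $D=4,5$ the second coefficient is only bracketed). The second term is of order $N\ln N$ for $D=2$ and of order $N$ for $D\geq3$. This corrects the published $N^{1+1/D}$ law.

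\vskip .5 true cm

On a line, the Calogero-Sutherland model [1] is as easy to solve for fermions as for bosons. In higher dimensions the two cases are very different. A positive Jastrow function is automatically the ground state of its parent Hamiltonian, and this gives many bosonic models [2-4]. An antisymmetric eigenfunction has nodes and need not be the lowest one. The known fermionic constructions use potentials that are singular on whole hypersurfaces [5,6], zero-range forces in a Landau level [7], or planar gauge interactions [8,9]. Can one treat any number of fermions with long-ranged potentials that are singular only when two particles meet?

The natural candidate is the Calogero-Marchioro model [2,3]. Khare [10] proposed a formula for its $N$-fermion ground state for all $N$ and $D\geq2$, along one curve in the plane of couplings, and the formula has been used since [11]. He also pointed out the lack of a model of this kind in which both the Bose and the Fermi ground states are known at the same couplings.

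In this note I show that the formula of [10] fails for large $N$, and I replace it by the correct asymptotic law. I also show that exact fermion ground states do exist for every $N$ once the well rotates. I first state the three results and then prove them in a series of comments. At the end I discuss spin-orbit coupling, the $N$-body Coulomb-like potential, and anyons.

With $\hbar$, the mass and the oscillator frequency equal to one, the model is
\be\label{H}
H(g,G)=-\frac12\sum_{k}\nabla_k^2+g\sum_{i<j}\frac1{r_{ij}^2}
+G\sum_k\sum_{\substack{i<j\\ i,j\neq k}}
\frac{{\bf r}_{ki}\cdot{\bf r}_{kj}}{r_{ki}^2r_{kj}^2}+\frac12\sum_k r_k^2 .
\ee
Throughout, $N\geq2$ and
\[
M=\frac{N(N-1)}2,\quad t=\sum_kr_k^2,\quad J=\prod_{i<j}r_{ij},\quad
W=\sum_{i<j}r_{ij}^{-2},\quad {\bf F}_k=\nabla_k\ln J .
\]
Let $\cal C$ be the connected set of configurations without collisions. On $\cal C$ the interaction in (\ref{H}) equals $\frac G2\sum_kF_k^2+(g-G)W$, and
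\be\label{id}
\sum_k{\bf r}_k\cdot{\bf F}_k=M,\qquad \sum_k\nabla_k\cdot{\bf F}_k=2(D-2)W,\qquad
\sum_kF_k^2\leq2(N-1)W .
\ee
All Hamiltonians are Friedrichs extensions from $C_c^\infty({\cal C})$. A smooth $\psi$ on $\cal C$ with $\int[|\nabla\psi|^2+(1+W+t)|\psi|^2]<\infty$ lies in the form domain. Indeed, a cutoff at $r_{ij}\sim\epsilon$ has squared gradient at most a constant times $W$, so dominated convergence applies. All the eigenfunctions below meet this condition.

To rotate the well, fix an integer $n$ with $1\leq n\leq D/2$, and put
\[
{\bf v}^\perp=(-v_2,v_1,\dots,-v_{2n},v_{2n-1},0,\dots,0).
\]
Let $z_k\in\mathbb C^n$ have the components $x_{k,2a-1}+ix_{k,2a}$. For $D=2,3$ this is just $z=x+iy$. Define
\be
L=\sum_k{\bf r}_k^\perp\cdot{\bf p}_k,\qquad
T=\sum_k{\bf F}_k^\perp\cdot{\bf p}_k=2\sum_{i<j}\frac{l_{ij}}{r_{ij}^2},
\ee
where $l_{ij}=\frac12{\bf r}_{ij}^\perp\cdot({\bf p}_i-{\bf p}_j)$. The angular momentum $L$ has integer eigenvalues and commutes with $H$ and $T$. Rotation adds the term $-\Omega L$. Completing the square shows that this is equivalent to a uniform magnetic field together with a weaker well.

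\medskip
{\bf (A)} {\it Let $D=2$ and $g=G>0$. Let $m$ be an integer, $s=\sqrt{G+m^2}$ and $f(\ell)=\sqrt{GM^2+\ell^2}$. Suppose that $\Omega=m/s$, or more generally that
\be\label{win}
f(mM)-f(mM-1)<\Omega<f(mM+1)-f(mM).
\ee
Then for every $N$ the unique ground state of $H(G,G)-\Omega L$ is
\be\label{psim}
\psi_m=\prod_{i<j}(z_i-z_j)^m\,r_{ij}^{\,s-m}\;e^{-t/2},\qquad E_0=N+(s-m\Omega)M .
\ee
For odd $m$ it is the $N$-fermion ground state.}
\medskip

Here the interaction consists only of the potentials in (\ref{H}), the value $\Omega=m/s$ does not depend on $N$, and no projection on a Landau level is made. Ghosh [6] remarked that model Hamiltonians with three-body forces can be built for correlations of this type. The content of (A) is that $\psi_m$ is the lowest state.

For the second result, order the monomials in $n$ variables by degree, and let $d_N$ be the sum of the degrees of the first $N$. This is the least degree of a nonzero antisymmetric polynomial in $z_1,\dots,z_N$. The antisymmetric polynomials of that degree are the linear combinations of the lowest Slater determinants.

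\medskip
{\bf (B)} {\it Let $D\geq3$, $\Lambda>0$ and $H_1=H(\Lambda(\Lambda+D-2),\Lambda^2)+\Lambda T$. For every $N$ there is an $\Omega_c<1$ such that, for $\Omega_c<\Omega<1$, the boson and fermion ground states of $H_1-\Omega L$ are exactly
\begin{align}
\psi_0^b&=J^\Lambda e^{-t/2},& E_0^b&=\Lambda M+\frac{ND}2,\\
\psi_0^f&=J^\Lambda P(z_1,\dots,z_N)\,e^{-t/2},& E_0^f&=E_0^b+(1-\Omega)d_N ,\label{Bf}
\end{align}
where $P$ is any antisymmetric polynomial of degree $d_N$.}
\medskip

For $D=3$ one has $P=\prod_{i<j}(z_i-z_j)$ and $d_N=M$. Result (B) provides a model with both ground states known at the same couplings. Its planar analogue is the known lowest Landau level anyon model [9]. Note that if every $l_{ij}$ were replaced by 1, then $H_1$ would become $H(\Lambda(\Lambda+D),\Lambda^2)$, which is the Hamiltonian of [10].

The third result concerns (\ref{H}) with nothing added.

\medskip
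{\bf (C)} {\it Fix $G>0$ and $g\geq G$, and put $\Lambda=\sqrt G$, $\gamma=(g-G)/\Lambda$. For $D\geq4$ assume also that $\gamma\geq D-2$. Let $E_N$ be the ground state energy of $H(g,G)$, for fermions or for bosons. As $N\to\infty$,
\be\label{C}
E_N-\Lambda M=
\begin{cases}
\frac{\gamma}{2}N\ln N+o(N\ln N), & D=2,\\[3pt]
\frac12\left[D+(\gamma-D+2)\,c_D\right]N+o(N), & D=3\mbox{ or }D\geq6,
\end{cases}
\ee
where $c_3=3$ and $c_D=(D-2)/(D-3)$ for $D\geq4$. For $D=4,5$ the second line is an upper bound, and it is a lower bound when $c_D$ is replaced by $4/3$.}
\medskip

The following comments compare (C) with [10] and give the proofs.

\begin{enumerate}

\item The curve treated in [10] is $\gamma=D$. The energy proposed there is $\Lambda M+e_0^f$, where the free fermion energy $e_0^f$ grows like $N^{1+1/D}$. On this curve (\ref{C}) gives instead $E_N-\Lambda M\sim N\ln N$ for $D=2$ and $E_N-\Lambda M\sim 9N/2$ for $D=3$, with a term of order $N$ in all higher dimensions. So for every $\Lambda>0$ and $D\geq2$ the proposed energy is too high when $N$ is large.

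The gap in the derivation of [10] is that it needs the free Slater determinant $\psi_S$ to obey
\[
\sum_{i<j}r_{ij}^{-2}\,[{\bf r}_{ij}\cdot(\nabla_i-\nabla_j)-2]\,\psi_S=0 .
\]
This holds when $\psi_S$ is linear in each ${\bf r}_{ij}$, as in the examples worked out there, but that reason is lost once higher shells are filled.

\item Results (A) and (B) rest on a factorization of the kind used for anyons [9,12]. For real $\lambda$ put $\phi_\lambda=t/2-\lambda\ln J$ and ${\cal D}_{k,a}=e^{-\phi_\lambda}\partial_{k,a}e^{\phi_\lambda}$. Define $Q_\pm(\lambda)\geq0$ by
\be\label{Qdef}
\langle\psi,Q_\pm\psi\rangle=\frac12\sum_k\Big[\sum_{a\leq n}
\|({\cal D}_{k,2a-1}\pm i{\cal D}_{k,2a})\psi\|^2+\sum_{a>2n}\|{\cal D}_{k,a}\psi\|^2\Big].
\ee
Expanding the squares, integrating by parts and using (\ref{id}), one finds
\begin{align}
Q_\pm(\lambda)&=\frac12\left[-\nabla^2+|\nabla\phi_\lambda|^2-\nabla^2\phi_\lambda\right]
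\mp\sum_k(\nabla_k\phi_\lambda)^\perp\cdot{\bf p}_k\nonumber\\
&=H(\lambda(\lambda+D-2),\lambda^2)-\lambda M-\frac{ND}2\mp(L-\lambda T).\label{Q}
\end{align}
Here $\nabla$ without an index acts on all $ND$ coordinates.

To prove (A), I combine the two signs, with different exponents, so that $T$ cancels. Let $D=2$, let $\mu$ be real, and put $s=\sqrt{G+\mu^2}$. Since $(s+\mu)(s-\mu)=G$, eq.~(\ref{Q}) gives
\be\label{key}
\frac{s+\mu}{2s}\,Q_+(s-\mu)+\frac{s-\mu}{2s}\,Q_-(s+\mu)
=H(G,G)-\frac\mu s L-N-\frac{GM}s .
\ee
Both weights are strictly positive. In each sector $L=\ell$ the identity therefore extends by continuity from $C_c^\infty({\cal C})$ to the form domain. The choice $\mu=\ell/M$ yields
\be\label{yrast}
H(G,G)\geq N+f(\ell)\qquad\mbox{in the sector }L=\ell ,
\ee
with equality on a state if and only if all the squares on the left of (\ref{key}) vanish.

Now take $\ell=mM$, so that $\mu=m$. With $\Delta=\prod_{i<j}(z_i-z_j)$,
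\[
\psi_m=\Delta^m\,e^{-\phi_{s-m}}=\bar\Delta^{-m}\,e^{-\phi_{s+m}} .
\]
The squares in $Q_+$ thus vanish precisely when $\psi/\psi_m$ is holomorphic on $\cal C$, and those in $Q_-$ precisely when it is antiholomorphic. As $\cal C$ is connected, $\psi/\psi_m$ must be constant. So $\psi_m$ is the unique lowest state of its sector, and $H(G,G)\psi_m=(N+sM)\psi_m$.

Finally, $f$ is strictly convex. Under (\ref{win}), the function $f(\ell)-\Omega\ell$ has its only minimum over the integers at $\ell=mM$, so by (\ref{yrast}) all other sectors lie strictly higher. The interval (\ref{win}) contains $f'(mM)=m/s$. This proves (A).

\item To prove (B), write
\[
H_1=\frac12\sum_k({\bf p}_k+\Lambda{\bf F}_k^\perp)^2
+\frac{\Lambda^2}2\sum_k\left(F_k^2-|{\bf F}_k^\perp|^2\right)+\Lambda(D-2)W+\frac t2 .
\]
Every term is nonnegative. By the last relation in (\ref{id}), the first and third terms control $\sum_kp_k^2$. Hence $H_1$ dominates a positive multiple of the oscillator Hamiltonian, and its spectrum is discrete. In the sector $L=\ell$, eq.~(\ref{Q}) reads
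\be\label{sec}
H_1-\Omega L=E_0^b+Q_+(\Lambda)+(1-\Omega)\ell .
\ee

Let $\psi=e^{-\phi_\Lambda}P$ be a zero mode of $Q_+(\Lambda)$. On $\cal C$, the function $P$ is holomorphic in the $z_k$ and locally independent of the other coordinates. If $2n=D$, the collision set has complex codimension at least two, so $P$ is entire by the Hartogs extension theorem. If $2n<D$, freeze the other coordinates at values that differ from particle to particle. This gives an entire function of the $z_k$, which agrees with $P$ wherever the $z_k$ are distinct.

On entire functions $L$ is the Euler operator. The zero modes with $L=\ell$ are therefore given exactly by the homogeneous polynomials $P$ of degree $\ell$.

Now fix the statistics, and put $d=0$ for bosons and $d=d_N$ for fermions. Let $q_\ell$ be the lowest eigenvalue of $Q_+(\Lambda)$ at $L=\ell$. For $\ell<d$ there is no zero mode, so $q_\ell>0$. Also $q_\ell\geq-\ell-E_0^b$, because $H_1\geq0$. These two facts imply
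\[
q_*=\inf_{\ell<d}\frac{q_\ell}{d-\ell}>0 .
\]
If $0<1-\Omega<q_*$, then by (\ref{sec}) every sector with $\ell\neq d$ lies strictly above $E_0^b+(1-\Omega)d$. At $\ell=d$ this energy is attained exactly by the zero modes. Taking for $1-\Omega_c$ the smaller of the two values of $q_*$ proves (B).

\item The proof of (C) occupies this comment and the next four. With $\phi=\phi_\Lambda$,
\be\label{Hphi}
H(g,G)-\Lambda M=-\frac12\nabla^2+\frac12|\nabla\phi|^2+\frac{\gamma N}2I_N,\qquad I_N=\frac{2\Lambda W}N .
\ee
This links the problem to the equilibria of a logarithmic gas. (The classical ground states of the model were studied in [13].) Put $y_i={\bf r}_i/\sqrt{\Lambda N}$, and let $\rho_N$ be the probability measure with mass $1/N$ at each $y_i$. Then $I_N=N^{-2}\sum_{i\neq j}|y_i-y_j|^{-2}$ is the discrete form of
\[
I(\rho)=\iint|y-y'|^{-2}\,d\rho(y)\,d\rho(y').
\]

I first record some facts about the uniform probability measure $\nu$ on the sphere $y^2=1/2$, for $D\geq4$. That such equilibrium problems are solved by a sphere is known [14], and I include the short argument needed here. On this sphere $|y-y'|^2=1-\cos\theta$, so
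\[
I(\nu)=\frac{\int_0^\pi\sin^{D-4}\theta\,d\theta}{\int_0^\pi\sin^{D-2}\theta\,d\theta}=c_D .
\]
Put $U_p(y)=\int|y-y'|^{-p}d\nu(y')$ and
\be\label{V}
V_1=\frac{y^2}2-\int\ln|y-y'|\,d\nu(y')\quad(D\geq4),\qquad V_2=c_Dy^2+U_2\quad(D\geq6).
\ee
Their Laplacians are $D-(D-2)U_2$ and $2Dc_D-2(D-4)U_4$. For $0<p\leq D-2$ the function $U_p$ is radial and superharmonic, so both Laplacians are nondecreasing in $|y|$. The same then holds for $V_a'(|y|)/|y|$, which is proportional to the average of the Laplacian over a ball.

On the sphere $y\cdot(y-y')=|y-y'|^2/2$, which gives $V_1'=V_2'=0$ there. Thus $V_1$ and $V_2$ attain their global minima on the sphere. In particular $V_2\geq3c_D/2$.

\item The main step is the following claim. {\it Take any sequence of configurations with $|\nabla\phi|=o(N)$. Then the $\rho_N$ are tight. For $D=2$ one has $\liminf I_N/\ln N\geq1$. For $D\geq3$, along any subsequence with weak limit $\rho$,
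\be\label{claim}
\liminf I_N\geq I(\rho)\geq c_D ,
\ee
with $4/3$ in place of $c_D$ if $D=4,5$.}

Put $k(y)=y/y^2$. Its Jacobian matrix $K(y)=(1-2\hat y\hat y^T)/y^2$ has norm $y^{-2}$ and trace $(D-2)y^{-2}$. The hypothesis says that
\[
\frac1N\sum_i|b_i|^2\to0,\qquad b_i=y_i-\frac1N\sum_{j\neq i}k(y_i-y_j).
\]
Since $N^{-1}\sum_iy_i\cdot b_i=\int y^2d\rho_N-M/N^2$, the Schwarz inequality gives $\int y^2d\rho_N\to1/2$. This proves tightness, and every limit has $\int y^2d\rho\leq1/2$. The first inequality in (\ref{claim}) follows by truncating the kernel.

Suppose a limit satisfies $\iint|y-y'|^{-1}d\rho\,d\rho<\infty$. For a smooth vector field $v$ of compact support, $N^{-1}\sum_iv(y_i)\cdot b_i\to0$. After symmetrization, the pair term has the kernel $\frac12[v(y)-v(y')]\cdot k(y-y')$. This is bounded, and it is continuous off the diagonal, which has zero measure for $\rho\otimes\rho$. We may therefore pass to the limit, and we obtain
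\be\label{bal}
b(y)\equiv y-\int k(y-y')\,d\rho(y')=0\qquad\mbox{for $\rho$-almost every }y .
\ee

Consider first $D=2$, and put
\[
{\cal G}_\tau(\rho)=\iint\frac{e^{-|y-y'|^2/4\tau}}{4\pi\tau}\,d\rho\,d\rho,
\qquad\mbox{so that}\qquad I(\rho)=\pi\int_0^\infty{\cal G}_\tau(\rho)\frac{d\tau}\tau .
\]
By Fourier transformation, ${\cal G}_\tau$ increases to $\int\rho^2$ as $\tau\downarrow0$, the limit being infinite unless $\rho$ has a square integrable density. In particular, every nonzero positive measure on a plane has $I=\infty$.

Use the same representation for $I_N$, subtract the terms $i=j$, and keep only $1/N<\tau<\tau_0$. This gives
\[
I_N\geq\pi\,{\cal G}_{\tau_0}(\rho_N)\ln(N\tau_0)-\frac14 .
\]
Hence $\liminf I_N/\ln N\geq\pi\int\rho^2$ along a convergent subsequence. If the right side is finite, then (\ref{bal}) holds, $b$ has locally square integrable derivatives, and $\nabla\cdot b=2-2\pi\rho$. The derivatives of a Sobolev function vanish almost everywhere on its zero set [15]. So $\rho=1/\pi$ almost everywhere on the set where $\rho>0$, and $\pi\int\rho^2=1$.

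Next let $D=3$. We may assume $I(\rho)<\infty$, so that (\ref{bal}) holds. The symmetric matrix $B(y)=1-\int K(y-y')d\rho(y')$ exists for $\rho$-almost every $y$, and $\int\tr B\,d\rho=3-I(\rho)$. It suffices to show that $B=0$ almost everywhere.

By Egorov's theorem there are compact sets $\Sigma$, of measure arbitrarily close to one, on which $b=0$ and
\[
\eta(\epsilon)=\sup_{y\in\Sigma}\int_{|y-y'|<\epsilon}|y-y'|^{-2}d\rho(y')\to0\qquad(\epsilon\to0).
\]
Take $y_0\in\Sigma$, and take $y,\tilde y\in\Sigma$ within $\epsilon$ of $y_0$. Since
\[
|k(y-y')-k(\tilde y-y')|=\frac{|y-\tilde y|}{|y-y'|\,|\tilde y-y'|},
\]
the region $|y'-y_0|<\epsilon$ contributes at most $\eta(2\epsilon)|y-\tilde y|$ to $b(y)-b(\tilde y)$. The rest of $b$ is smooth near $y_0$, and its Jacobian at $y_0$ is within $\eta(\epsilon)$ of $B(y_0)$. Therefore $B(y_0)(y-\tilde y)=o(|y-\tilde y|)$ as $y,\tilde y\to y_0$ in $\Sigma$.

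Suppose $B(y_0)$ has a unit eigenvector $e$ with nonzero eigenvalue. Then $|e\cdot(y-\tilde y)|\leq|y-\tilde y|/2$ on a neighbourhood of $y_0$ in $\Sigma$. Projection along $e$ maps the restriction of $\rho$ to this neighbourhood onto a planar measure with finite $I$, and we saw that such a measure is zero. Countably many such neighbourhoods cover the part of $\Sigma$ where $B\neq0$. Thus $B=0$ almost everywhere, and $I(\rho)=3$.

For $D\geq6$, positive definiteness of the kernel $|y|^{-2}$ and the bound on $V_2$ give
\[
I(\rho)\geq2\int U_2\,d\rho-I(\nu)\geq2c_D\Big(\frac32-\int y^2d\rho\Big)-c_D\geq c_D .
\]
For $D=4,5$, regard $\rho$ as a measure in six dimensions and use the same inequality with $c_6=4/3$. The claim is proved.

\item For the upper bound I use a configuration ${\bf a}_1,\dots,{\bf a}_N$ that minimizes $\phi$. It exists because $\phi\to\infty$ at collisions and at infinity. Put $a_{ij}=|{\bf a}_i-{\bf a}_j|$, $u_i=\sum_{j\neq i}a_{ij}^{-2}$ and $\delta_i=\min_{j\neq i}a_{ij}$, so that $I_N=\Lambda N^{-1}\sum_iu_i$. I shall show that $\delta_i\geq\delta_0\equiv\sqrt{\Lambda/3}$, and that
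\be\label{fek}
I_N\leq\ln N+3\quad(D=2);\qquad I_N\to c_D,\quad \frac1N\sum_i\delta_i^{-2}\to0\quad(D\geq3).
\ee
At the minimum $\nabla\phi=0$, and the Hessian $B_i$ in the $i$th particle satisfies
\be\label{Bi}
B_i=1-\Lambda\sum_{j\neq i}K({\bf a}_i-{\bf a}_j)\geq0,\qquad \tr B_i=D-(D-2)\Lambda u_i .
\ee
So $0\leq B_i\leq D$. For $D\geq3$ it also follows that $\Lambda u_i\leq3$, and hence that $\delta_i\geq\delta_0$.

For $D=2$, move particle $i$ around the circle of radius $R$ about ${\bf a}_i$. (Related one-particle variations are used in [16].) The average of $\phi$ cannot be below its minimum, so
\[
n_i(R)\equiv\sum_{j\neq i}\ln_+\frac R{a_{ij}}\leq\frac{R^2}{2\Lambda}.
\]
The choice $R^2=\Lambda$ gives $\delta_i\geq\sqrt{\Lambda/e}>\delta_0$. Now $u_i=4\int_0^\infty n_i(R)R^{-3}dR$. Use the displayed bound for $\sqrt{\Lambda/e}<R<R_0=\sqrt{\Lambda N}$, and use $n_i(R)\leq N/2+N\ln(R/R_0)$ beyond $R_0$. The result is $\Lambda u_i\leq\ln N+3$.

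For $D\geq3$, pass to any subsequence with $\rho_N\to\rho$, and put
\[
S_N(A)=N^{-2}\sum_{i\neq j}\left(|y_i-y_j|^{-2}-A\right)_+ .
\]
Then $I_N-S_N(A)\to\iint\min(|y-y'|^{-2},A)\,d\rho\,d\rho$. Also $\Lambda N^{-1}\sum_i\delta_i^{-2}\leq S_N(A)+A/N$. So (\ref{fek}) follows from
\be\label{ui}
I(\rho)=c_D,\qquad\lim_{A\to\infty}\limsup_{N\to\infty}S_N(A)=0 .
\ee
For $D=3$ both statements are immediate from $I_N\leq3$ and (\ref{claim}).

For $D\geq4$ I first identify $\rho$. Let
\[
{\cal F}(\rho)=\iint\Big[\tfrac12(y^2+y'^2)-\ln|y-y'|\Big]d\rho\,d\rho .
\]
Up to a constant, $2\phi/(\Lambda N^2)$ equals $\int y^2d\rho_N-N^{-2}\sum_{i\neq j}\ln|y_i-y_j|$. The minimum of this is at most its average over independent points drawn from $\nu$. Truncating the kernel of $\cal F$, which is bounded below, we get ${\cal F}(\rho)\leq{\cal F}(\nu)$. On the other hand,
\[
{\cal F}(\rho)-{\cal F}(\nu)=2\int V_1\,d(\rho-\nu)-\iint\ln|y-y'|\,d(\rho-\nu)\,d(\rho-\nu).
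\]
The first term is nonnegative by comment 4. The second is the logarithmic energy of a neutral distribution, which is positive unless the distribution vanishes. Hence $\rho=\nu$ and $I(\rho)=c_D$.

To control $S_N$, take the trace of (\ref{Bi}) over a hyperplane orthogonal to ${\bf a}_i$, and sum over $i$. This gives
\[
\frac1{N^2}\sum_{i\neq j}\frac{\Theta(y_i,y_j)}{|y_i-y_j|^2}\leq D-1,\qquad
\Theta(y,y')=D-3+2\frac{[\hat y\cdot(y-y')]^2}{|y-y'|^2}\geq1 .
\]
On the sphere $\Theta=D-3+|y-y'|^2$, so
\[
\iint\Theta\,|y-y'|^{-2}d\nu\,d\nu=(D-3)c_D+1=D-1 .
\]
Thus the sum with $|y_i-y_j|^{-2}$ truncated at $A$ already tends to $D-1$ when $N\to\infty$ and then $A\to\infty$. The remainder is at least $S_N(A)$, and (\ref{ui}) follows.

\item Fix $h\geq\delta_0/4$. Put $h_i=h$ if $\delta_i\geq4h$, and $h_i=\delta_0/4$ otherwise. Let $\chi_i(\xi)$ be the normalized Dirichlet ground state of $\frac12(p^2+|B_i\xi|^2)$ in the ball $|\xi|<h_i$, and let $e_i$ be its energy. The $\chi_i$ are even and the $e_i$ are uniformly bounded.

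The orbitals $\chi_i({\bf r}-{\bf a}_i)$ have disjoint supports. Their determinant and their permanent therefore have the same energy as their plain product. In the product, the displacements $\xi_i={\bf r}_i-{\bf a}_i$ are independent, have mean zero, and obey $|\xi_i-\xi_j|\leq a_{ij}/2$.

Put $w_i=\sum_{j\neq i}a_{ij}^{-3}$. These numbers are uniformly bounded. For $D=2$ this follows from the separation of the points, and for $D\geq3$ from $w_i\leq3/(\Lambda\delta_i)$. Taylor's theorem gives, with constants independent of $N$,
\[
\nabla_i\phi=B_i\xi_i+\Lambda\sum_{j\neq i}K({\bf a}_i-{\bf a}_j)\xi_j+O(w_i).
\]
By independence, the sum over $j$ is uncorrelated with $B_i\xi_i$ and has mean square $O(\sum_ja_{ij}^{-4})=O(w_i)$. So $\langle|\nabla_i\phi|^2\rangle=\langle|B_i\xi_i|^2\rangle+O(w_i)$. Likewise $W$ differs from its value at the minimizer by $O(\sum_iw_i)$. From (\ref{Hphi}),
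\be\label{up}
E_N-\Lambda M\leq\sum_ie_i+\frac{\gamma N}2I_N+O\Big(\sum_iw_i\Big),
\ee
where $I_N$ is evaluated at the minimizer. For $D=2$ the right side is at most $\frac\gamma2N\ln N+O(N)$.

For $D\geq3$, eq.~(\ref{fek}) implies that $\sum_iw_i=o(N)$, and that $h_i=h$ for all but $o(N)$ particles. As the radius of the ball grows, the Dirichlet energy of $\frac12(p^2+|B\xi|^2)$ decreases to $\frac12\tr B$. By Dini's theorem the convergence is uniform on the compact set $0\leq B\leq D$. Hence, by (\ref{Bi}),
\[
\sum_ie_i\leq\frac N2\left[D-(D-2)I_N\right]+N\epsilon(h)+o(N),
\]
where $\epsilon(h)\to0$ as $h\to\infty$. Insert this in (\ref{up}), and let $N\to\infty$ and then $h\to\infty$. This gives the upper bounds in (C).

\item The lower bounds hold for either statistics. For $0\leq\beta\leq1$, the inequality $\|(\nabla+\beta\nabla\phi)\psi\|^2\geq0$ and eq.~(\ref{Hphi}) give
\be\label{low}
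H(g,G)-\Lambda M\geq\frac{1-\beta^2}2|\nabla\phi|^2
+\frac N2\Big[\beta D+\big(\gamma-\beta(D-2)\big)I_N\Big].
\ee
If $D=3$ and $\gamma<1$, the choice $\beta=\gamma$ gives the required bound $3\gamma N/2$ at once.

In all other cases $\gamma\geq D-2$, so every term on the right of (\ref{low}) is nonnegative. Take $\beta=1-N^{-1/2}$. There is a configuration at which the right side is at most $E_N-\Lambda M+1$, and this is $O(N\ln N)$ by comment 7. At that configuration $|\nabla\phi|^2=O(N^{3/2}\ln N)=o(N^2)$, and
\[
E_N-\Lambda M+1\geq\frac N2\left[\beta D+(\gamma-D+2)I_N\right].
\]
The claim of comment 5 now bounds $I_N$ from below. This completes the proof of (C).

\end{enumerate}

The rotation in (A) can be traded for a spin-orbit force, which preserves time reversal. Consider spin-$\frac12$ fermions in the plane with Hamiltonian $H(G,G)-(m/s)\sum_k\sigma_k^zl_k$, where $m$ is odd and $l_k={\bf r}_k^\perp\cdot{\bf p}_k$. For given spin values $\sigma_k=\pm1$, replace $\pm$ by $\pm\sigma_k$ in the $k$th term of (\ref{Qdef}). The cancellation of $T$ in (\ref{key}) occurs particle by particle, so the energy is again at least $N+GM/s$. Equality requires
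\[
\nabla_k\psi=(s{\bf F}_k-{\bf r}_k+im\sigma_k{\bf F}_k^\perp)\psi\qquad\mbox{for all }k .
\]
The equations for particles $j$ and $k$ are compatible only if $(\sigma_j-\sigma_k)\nabla_j\otimes\nabla_k\arg(z_j-z_k)=0$, that is, only if $\sigma_j=\sigma_k$. So for every $N$ there are exactly two ground states: $\psi_m$ with all spins up, and $\bar\psi_m$ with all spins down.

One can also replace the oscillator in $H(G,G)$, at $D=2$, by the $N$-body potential $-\alpha/\sqrt t$ of [10], with $\alpha>0$. The interaction is homogeneous of degree $-2$, so both problems separate in hyperspherical coordinates with the same angular operator. In both, the lowest radial energy increases strictly with the angular eigenvalue. By comment 2, the angular part of $\psi_m$ is then the unique lowest angular eigenfunction at $L=mM$. The lowest state with this angular momentum is therefore
\be
\psi=\Delta^mJ^{s-m}e^{-\alpha\sqrt t/\kappa},\qquad E=-\frac{\alpha^2}{2\kappa^2},\qquad\kappa=sM+N-\frac12 .
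\ee

The method applies to interacting anyons as well. Anyons with statistics parameter $\vartheta$ and a Calogero-Marchioro repulsion of strength $G>0$ have the Hamiltonian $H(G+\vartheta^2,G+\vartheta^2)+\vartheta T$. Keep the weights in (\ref{key}), but use $Q_+(s-\mu+\vartheta)$ and $Q_-(s+\mu-\vartheta)$. The right side becomes this Hamiltonian minus $(\mu/s)(L+\vartheta M)+N+GM/s$. In the sector $L=\ell$, the choice $\mu=\vartheta+\ell/M$ gives
\be
E\geq N+\sqrt{GM^2+(\ell+\vartheta M)^2}.
\ee
Equality holds at $\ell=mM$ for the wave function in (\ref{psim}), now with $s^2=G+(m+\vartheta)^2$. As $G\to0$ one recovers the bound of Chitra and Sen [12] for free anyons.

Three questions remain open. The threshold $\Omega_c$ in (B) depends on $N$, as it does already for free fermions, and I have no explicit estimate of it. For $D=4,5$ the two bounds in (C) do not meet unless $\gamma=D-2$. Finally, for the model (\ref{H}) without rotation, I have obtained the fermion energy only asymptotically, and not the wave function at finite $N$.

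\vskip .5 true cm
{\bf References}

\begin{enumerate}
\item F. Calogero, J. Math. Phys. {\bf 12} (1971) 419; B. Sutherland, J. Math. Phys. {\bf 12} (1971) 246.
\item F. Calogero and C. Marchioro, J. Math. Phys. {\bf 14} (1973) 182.
\item A. Khare and K. Ray, Phys. Lett. {\bf A230} (1997) 139.
\item C.L. Kane, S. Kivelson, D.H. Lee and S.C. Zhang, Phys. Rev. {\bf B43} (1991) 3255; M. Beau and A. del Campo, arXiv:2107.02869; N. Sasmal and A. del Campo, arXiv:2602.22315.
\item M.V.N. Murthy, R.K. Bhaduri and D. Sen, Phys. Rev. Lett. {\bf 76} (1996) 4103; R.K. Ghosh and S. Rao, hep-th/9705141.
\item P.K. Ghosh, cond-mat/9610024.
\item R.B. Laughlin, Phys. Rev. Lett. {\bf 50} (1983) 1395; F.D.M. Haldane, Phys. Rev. Lett. {\bf 51} (1983) 605; S.A. Trugman and S. Kivelson, Phys. Rev. {\bf B31} (1985) 5280.
\item R.K. Ghosh and S. Rao, cond-mat/9703217.
\item S. Ouvry, arXiv:0712.2174.
\item A. Khare, Phys. Lett. {\bf A245} (1998) 14, cond-mat/9804212.
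\item Z. Wang, A. Wang, Y. Yang and X. Li, arXiv:1108.1607.
\item R. Chitra and D. Sen, Phys. Rev. {\bf B46} (1992) 10923.
\item G. Date, P.K. Ghosh and M.V.N. Murthy, cond-mat/9802302.
\item D. Chafa\"{\i}, E.B. Saff and R.S. Womersley, arXiv:2206.04956; D. Chafa\"{\i}, R.W. Matzke, E.B. Saff, M.Q.H. Vu and R.S. Womersley, arXiv:2405.00120.
\item E.H. Lieb and M. Loss, {\it Analysis}, 2nd ed. (American Mathematical Society, 2001), Theorem 6.19.
\item E.H. Lieb, N. Rougerie and J. Yngvason, Commun. Math. Phys. {\bf 365} (2019) 431.
\end{enumerate}

\end{document}
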